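\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Eavg}{E_{\mathrm{avg}}}
\newcommand{\Erel}{E_{\mathrm{rel}}}
\newcommand{\Edisc}{E_{\mathrm{disc}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\home}{\mathrm{home}}

\title{Optimal Approximate Determinization of\\ Sum and Discounted-Sum Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum (or min-plus) automaton values a word by the least total weight of an accepting run. Average and discounted-sum automata aggregate the same weights differently. Sum and average automata cannot always be determinized, even approximately. Discounted-sum automata can be determinized approximately, but the result may grow without bound as the discount factor tends to $1$. In each of these settings, an automaton has an \emph{optimal error}: the infimum of the errors that deterministic automata achieve against it.

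We show that the optimal error is computable to any precision, and that a deterministic automaton that comes arbitrarily close to it can be constructed. This holds for the additive error of average automata, for the approximation ratio of sum automata with positive weights, and for the normalized error of discounted-sum automata as the discount factor tends to $1$. No assumption is made on ambiguity, and no twins property is needed. For discounted-sum automata, the optimal error is the threshold below which the number of states must depend on the discount factor.

We also show that the precision parameter cannot be removed. In all three settings, and for limit-average automata too, it is undecidable whether the optimal error is zero. For every fixed rational $t>1$, it is undecidable whether a sum automaton can be determinized within ratio $t$, although the case $t=1$ is decidable.
\end{abstract}

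\section{Introduction}

Weighted automata assign numbers to words. They serve as specifications in quantitative verification and as models in speech and language processing \cite{Moh97}. Both uses call for deterministic automata, and a nondeterministic weighted automaton often has no deterministic equivalent. It is then natural to settle for a deterministic automaton whose values are close to the original ones.

Boker and Henzinger \cite{BH12,BH14} asked which classes of automata allow this. They proved that every discounted-sum automaton can be determinized within any positive error. For the discount factor $\lambda=1+2^{-k}$, their construction is exponential in $k$, and they proved this necessary in the worst case. They also showed that sum, average and limit-average automata cannot, in general, be determinized approximately.

These are statements about the worst automaton in a class. Given one automaton, we would like to know how well it can be approximated, and to construct such an approximation. For example, let $\A(w)$ be the smaller of the numbers of $a$'s and $b$'s in $w\in\{a,b\}^*$. The deterministic automaton with value $|w|/4$ errs by at most $1/4$ per letter. No deterministic automaton does better, because along suitable arithmetic progressions its value on $a^ib^j$ is an affine function of $(i,j)$. In other examples, more states keep reducing the error, and no automaton attains the optimum. Enumerating deterministic automata gives upper bounds on the optimal error, but it gives no indication of when to stop.

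Our main result is that the optimal error can be computed, together with a nearly optimal deterministic automaton (Theorem~\ref{thm:main}). We treat three measures of error. The first is the additive error of average automata. The second is the ratio by which a sum automaton with positive weights is approximated. The third is the normalized error of discounted-sum automata when $\lambda$ tends to $1$. Above the optimum of the third measure, one bound on the number of states works for all discount factors, and below it none does (Proposition~\ref{prop:threshold}).

The proof shows that, beyond a computable size, additional states are of little use. Given an arbitrarily large deterministic automaton $\D$, we build a small one that runs $\D$ on a modified input. The input is stretched, and short \emph{paddings} are inserted into it. The paddings repeatedly send $\D$ back to states that it has already visited, so that only boundedly many of its states occur. A padding may change the value of the nondeterministic automaton, but by little more than the length of the factor that precedes it. These factors may be long, and a finite automaton cannot tell which ones are. We therefore try several disjoint choices of factors and average the results.

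Our second result is that it is undecidable whether the optimal error is zero (Theorem~\ref{thm:undec}). That is, it is undecidable whether a given automaton can be determinized approximately in the sense of \cite{BH14}. This holds also for limit-average automata. Determinizability within a fixed ratio $t>1$ is undecidable as well (Theorem~\ref{thm:fixed}). For sum automata, approximate determinizability is thus harder than exact determinizability, which is decidable \cite{AAS25}.

We do not settle whether exact determinizability is decidable for a fixed nonintegral discount factor. Our algorithm also does not cover the ratio in the presence of zero weights, nor the optimal error of limit-average automata.

\subsection*{Related work}
Approximate determinization of sum automata was studied by Buchsbaum, Giancarlo and Westbrook \cite{BGW01}, whose algorithm carries no error guarantee. Aminof, Kupferman and Lampert \cite{AKL11} gave an algorithm that achieves a ratio $t$ when the automaton has the ``$t$-twins'' property. We are not aware of an earlier algorithm that finds the best achievable error of an arbitrary automaton.

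Exact determinizability was shown to be decidable for sum automata by Almagor, Arbel and Sheinvald \cite{AAS25}, and for possibly incomplete discounted-sum automata with an integral factor by Almagor and Dafni \cite{AD24}. Our proofs use neither result.

The closest technical work is that of Colcombet and Daviaud \cite{CD16}, who compare two \emph{given} distance automata up to any precision. Lemma~\ref{lem:rescale} is a variant of their approximation of products of tropical matrices and, like it, rests on Simon's factorization forests \cite{Sim90a}. We prove the two-sided form that we need. What is new in our algorithm is the bound over \emph{all} deterministic automata. It uses Colcombet's deterministic version of factorization forests \cite{Col07}. The averaging over disjoint choices is in the spirit of Baker's shifting technique \cite{Bak94}.

The undecidability proofs start from the universality problem \cite{Kro94,ABK22}. The first of them also uses an automaton of square-root growth, of the kind introduced by Simon \cite{Sim90b}.

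\section{Weighted Automata and Their Approximation}

A \emph{weighted automaton} $\A$ has a finite alphabet $\Sigma$, a finite set of states, nonempty sets of initial and accepting states, and transitions that carry a letter and a rational weight. A \emph{run} is a path that starts in an initial state. The set $\dom(\A)$ consists of the finite words that have a run ending in an accepting state, and $\A(w)$ is the least total weight of such a run.

The automaton is \emph{complete} if all states are accepting and each has a transition on each letter. It is \emph{deterministic} if, moreover, it has one initial state and exactly one transition for each state and letter. We compare a deterministic automaton with $\A$ only on $\dom(\A)$. This loses nothing, since that domain is a regular language.

For a complete automaton, an infinite word $w$ and a real $\lambda>1$, let
\[
\A_\lambda(w)=\Bigl(1-\frac1\lambda\Bigr)\inf\sum_{i\ge0}\frac{\gamma_i}{\lambda^i},
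\qquad
\A_{\lim}(w)=\inf\,\liminf_{n\to\infty}\frac1n\sum_{i<n}\gamma_i ,
\]
where the infima range over the weight sequences $\gamma_0,\gamma_1,\ldots$ of the runs on $w$. Thus $\A_\lambda$ is the discounted-sum value of \cite{BH14}, normalized so that different discount factors are comparable.

\begin{defi}[Errors]
For a deterministic automaton $\D$, let
\begin{align*}
\Eavg(\A,\D)&=\sup_w \frac{|\D(w)-\A(w)|}{|w|},\\
\Erel(\A,\D)&=\sup_w \frac{|\D(w)-\A(w)|}{\A(w)} &&\text{if the weights of $\A$ are positive,}\\
\Edisc(\A,\D)&=\limsup_{\lambda\to1}\ \sup_{w\in\Sigma^\omega}|\D_\lambda(w)-\A_\lambda(w)| &&\text{if $\A$ is complete.}
\end{align*}
The first two suprema range over the nonempty words of $\dom(\A)$. For each measure $E$, the \emph{optimal error} is $E(\A)=\inf_\D E(\A,\D)$.
\end{defi}

We say that $\D$ approximates $\A$ \emph{within ratio $t$} if $\A\le\D\le t\A$ on $\dom(\A)$. An automaton $\D$ has relative error at most $r<1$ exactly when $\D/(1-r)$ is within ratio $(1+r)/(1-r)$. The optimal ratio is therefore $(1+\Erel(\A))/(1-\Erel(\A))$. If the weights lie in $[c,1]$, it is at most $1/c$. So computing the optimal ratio is the same as computing $\Erel(\A)$.

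For $\Eavg$ and $\Erel$, we write $\bar E(\A,\D)$ for the \emph{asymptotic} error, in which the supremum is replaced by the upper limit as $|w|\to\infty$. It is $0$ if the domain is finite. For $\Edisc$, we put $\bar E=E$.

The following notions are used in the proofs. For a finite word $u$, let $M(u)(p,q)$ be the least weight of a path from $p$ to $q$ on $u$, or $\infty$ if there is none. The \emph{type} $\tau(u)$ is the set of pairs for which this entry is finite. The types form a finite monoid $\mathbb M$ under composition of relations, and $\tau$ is a morphism. When forming these matrices, we always add an isolated \emph{clock} state, with a loop of weight $1$ on every letter. Thus $|u|$ is one of the entries of $M(u)$.

For a real $s>0$, a word $u'$ is an \emph{$s$-copy of $u$ with error $x$} if $\tau(u')=\tau(u)$ and all finite entries satisfy
\[
|M(u')(p,q)-s\,M(u)(p,q)|\le x .
\]
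In particular, $|u'|$ is within $x$ of $s|u|$. Concatenating $s$-copies of the factors of a word gives an $s$-copy of the word, and the errors add up.

\section{Computability of the Optimal Error}

\begin{thm}\label{thm:main}
Let $E$ be one of $\Eavg$, $\Erel$ and $\Edisc$. Given an automaton $\A$ to which $E$ applies and a rational $\varepsilon>0$, one can compute a rational number within $\varepsilon$ of $E(\A)$, and a deterministic automaton $\D$ with $E(\A,\D)\le E(\A)+\varepsilon$.
\end{thm}

\begin{proof}
Let $\varepsilon'=\varepsilon/4$. Lemma~\ref{lem:list} below provides a finite list of deterministic automata, one of which has asymptotic error at most $E(\A)+\varepsilon'$. By Lemma~\ref{lem:eval}, we can compute the asymptotic error of each of them to within $\varepsilon'$. We choose one with the least computed error. Its asymptotic error is at most $E(\A)+3\varepsilon'$.

By the same lemma, we can turn it into an automaton whose error exceeds this asymptotic error by at most $\varepsilon'$. This is the required $\D$. It also follows that the asymptotic error of the chosen automaton is at least $E(\A)-\varepsilon'$, so its computed error is within $\varepsilon$ of $E(\A)$.
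\end{proof}

By scaling, we assume throughout this section that the weights of $\A$ lie in $[-1,1]$. For $\Erel$, we assume that they lie in $[c,1]$ for some $c>0$.

Subsections~\ref{sec:rescale} and~\ref{sec:eval} deal with a single candidate automaton. Subsections~\ref{sec:construction} and~\ref{sec:correct} bound the number of candidates. Subsection~\ref{sec:threshold} interprets $\Edisc$.

\subsection{Rescaling Words}\label{sec:rescale}

We use Simon's theorem \cite{Sim90a}: for a morphism into a finite monoid $\mathbb M$, every nonempty word has a factorization tree of height at most $9|\mathbb M|$. The leaves of this tree are letters, and each inner node either has two children or has children that are all mapped to the same idempotent.

\begin{lem}\label{lem:rescale}
Given an automaton $\G$ with weights in $[-1,1]$ and a rational $\eta>0$, one can compute $N$ with the following property. Whenever $|u|\ge N$ and $s|u|\ge N$, the word $u$ has an $s$-copy with error at most $\eta s|u|$.
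\end{lem}

\begin{proof}
Let $n$ be the number of states, including the clock. We prove the following by induction on $h$. For every $\eta$, one can compute $C$ such that every word $u$ with a tree of height at most $h$ has, for every $s>0$, an $s$-copy with error at most
\[
\eta s|u|+C(1+s).
\]
The lemma follows by applying this to $\eta/2$ and taking $N\ge4C/\eta$.

A letter is an $s$-copy of itself with error at most $1+s$. At a binary node, we concatenate copies of the two children. Now let $u=u_1\cdots u_k$, where all children have the idempotent type $e$. Let $\eta<1$, let $C'\ge1$ be the constant for the children, and let $K=\lceil1/\eta\rceil$. It suffices to obtain the error $O(n)\,\eta s|u|+C(1+s)$, since $\eta$ can be chosen smaller beforehand.

The relation $e$ is transitive. Write $p\sim q$ if both $(p,q)$ and $(q,p)$ are in $e$. Consider a path on a product of words of type $e$, and its states at the boundaries between these words. Fewer than $n$ consecutive pairs of these states fail to be related by $\sim$. If the first and last states are related, then all of them are.

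\smallskip
\emph{Groups.} Divide the children into \emph{groups} of $K$ consecutive ones, leaving fewer than $K$ children at each end. Let $b(g)$ be the total length of the first and last children of a group $g$. Among the $K$ possible alignments, choose one with $\sum_g b(g)\le2\eta|u|$. Rerouting a path within the first and last children gives
\begin{equation}\label{eq:reroute}
|M(g)(p,q)-M(g)(r,r)|\le2b(g)\qquad\text{whenever }p\sim q\sim r .
\end{equation}

We copy the leftover children by the induction hypothesis. We do the same for the children of every group longer than $\eta|u|$. This concerns at most $2K+K/\eta$ children. The remaining groups can be collected greedily into $O(1/\eta)$ \emph{pieces}, each a product of consecutive groups with total length at most $\eta|u|$.

\smallskip
\emph{Copying a piece.} Fix a piece $P$. For a group $g$, let $v(g)$ be the vector consisting of $b(g)$ and the entries $M(g)(r,r)$ with $r\sim r$. By Carath\'eodory's theorem for cones,
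\[
\sum_{g\text{ in }P}v(g)=\sum_{l}c_l\,v(g_l)
\]
for at most $n+1$ groups $g_l$ of $P$ and some reals $c_l>0$. For each $l$, with $g=g_l$ and $a=sc_l$, we find a word $g'_l$ of type $e$ such that, whenever $p\sim q\sim r$,
\begin{equation}\label{eq:group}
|M(g'_l)(p,q)-a\,M(g)(r,r)|\le2a\,b(g)+2\eta a|g|+C'',\qquad C''=3KC'/\eta .
\end{equation}
There are two cases.
\begin{itemize}
\item If $|g|\ge KC'/\eta$, we concatenate $a$-copies of the children of $g$. The error of this copy is at most $\eta a|g|+KC'(1+a)\le2\eta a|g|+KC'$. Together with \eqref{eq:reroute}, this gives \eqref{eq:group}.
\item Otherwise we take $g'_l=g^{\lceil a\rceil}$. By \eqref{eq:reroute}, the left side of \eqref{eq:group} is at most $2\lceil a\rceil b(g)+|g|\le2a\,b(g)+3|g|$.
\end{itemize}

Let $P'$ be the product of the words $g'_l$. Since $|g|$ is a coordinate of $v(g)$, inequalities \eqref{eq:reroute} and \eqref{eq:group} show that, for $p\sim q$,
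\[
|M(P')(p,q)-s\,M(P)(p,q)|\le x_P:=4s\sum_{g\text{ in }P}b(g)+2\eta s|P|+(n+1)C''.
\]
Applying this to the clock gives $|P'|\le s|P|+x_P$. So for every other finite entry, the difference is at most $|P'|+s|P|\le x_P+2\eta s|u|$.

\smallskip
\emph{The whole word.} Let $u'$ be the result of all these replacements. The words $u$ and $u'$ are cut into corresponding factors of type $e$, so they allow the same sequences of boundary states. Along each such sequence, the extra term $2\eta s|u|$ is needed fewer than $n$ times. Summing the errors gives $(2n+11)\eta s|u|+C(1+s)$ for a computable $C$.
\end{proof}

\subsection{The Error of a Given Automaton}\label{sec:eval}

For discounted sums, we need an elementary estimate.

\begin{lem}\label{lem:discount}
Let $\eta\le1/2$ and $0<\ell\ln\lambda\le1$, and put $\omega_i=\lambda^{-i\ell}(1-\lambda^{-\ell})$. Cut an infinite sequence of weights into factors with lengths between $(1-\eta)\ell$ and $(1+\eta)\ell$, and let $a_i$ be the average weight of the $i$th factor. Suppose that the weights are at most $W$, and the $a_i$ at most $V$, in absolute value. Then the normalized discounted sum is
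\[
\sum_{i\ge0}\omega_ia_i+O(\eta V+W\ell\ln\lambda).
\]
\end{lem}

\begin{proof}
Let $x=\ell\ln\lambda$, and let $m_i$ be the sum of the coefficients $(1-1/\lambda)\lambda^{-t}$ over the $i$th factor. Within a factor, these coefficients vary by a ratio $1+O(x)$. So the discounted sum is $\sum_im_ia_i+O(Wx)$.

We have $m_i\le(1+\eta)e^{\eta ix}\omega_i$. These upper bounds are at least $\omega_i$, and their sum is at most $(1+\eta)/(1-\eta)$. Since $\sum m_i=\sum\omega_i=1$, it follows that $\sum|m_i-\omega_i|=O(\eta)$.
\end{proof}

\begin{lem}\label{lem:eval}
Given $\A$, a deterministic $\D$ and a rational $\varepsilon>0$, one can compute $\bar E(\A,\D)$ to within $\varepsilon$, and a deterministic $\D'$ with $E(\A,\D')\le\bar E(\A,\D)+\varepsilon$. Moreover, the upper limit that defines $\Edisc(\A,\D)$ is a limit.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:rescale}, with a small $\eta$, to the disjoint union of $\A$ and $\D$ with its weights scaled into $[-1,1]$. Call a word \emph{standard} if its length is between $N$ and $3N$. Every word of length at least $N$ has a standard copy, obtained with $s|u|=2N$. Every standard word has a copy of length between $(1-\eta)\ell$ and $(1+\eta)\ell$, for every $\ell\ge N$. A word and its copy have the same type, and their normalized matrices $M(u)/|u|$ differ by $O(\eta)$. In this proof, the implied constants may depend, computably, on the weights of $\A$ and $\D$.

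Consider $\Eavg$ and $\Erel$. The type of $w$ determines whether $w\in\dom(\A)$, and both $\A(w)$ and $\D(w)$ are minima of entries of $M(w)$. So the errors on a word and on its copy differ by $O(\eta)$. Let $x$ be the greatest error on a standard word of the domain, or $0$ if there is none. Then $x$ is within $O(\eta)$ of $\bar E(\A,\D)$, and also of the supremum of the errors on words of length at least $N$.

To get $\D'$, unfold $\D$ into a tree on its first $N$ steps. Assign the value $\A(w)$ to each node $w\in\dom(\A)$ of depth less than $N$, and the value $\D(w)$ to the other nodes. Use the differences of these values as the weights in the tree. Then $\D'$ is exact on short words and agrees with $\D$ on long ones.

For $\Edisc$, take $\D'=\D$. Let $\ell=\eta/\ln\lambda$, so that $\omega_i=e^{-\eta i}(1-e^{-\eta})$ does not depend on $\lambda$. Choose $H$ with $e^{-\eta H}\le\eta$. Suppose that $w=y_0y_1\cdots$, with factor lengths as in Lemma~\ref{lem:discount}. Then $\A_\lambda(w)$ is within $O(\eta)$ of
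\[
\min_{q_0,\ldots,q_H}\ \sum_{i<H}\omega_i\,\frac{M(y_i)(q_i,q_{i+1})}{|y_i|},
\]
where $q_0$ ranges over the initial states. The same holds for $\D$.

Once $\ell$ is large enough, every infinite word can be cut in this way, and we can pass between such factors and standard words by copying. Hence, for all $\lambda$ close enough to $1$, the number $\sup_w|\D_\lambda(w)-\A_\lambda(w)|$ is within $O(\eta)$ of a maximum over the finitely many $H$-tuples of standard words. This maximum is computable and does not depend on $\lambda$.
\end{proof}

\subsection{The Construction}\label{sec:construction}

Fix $\A$ and a rational $\eta\le1/4$, and let $N$ be given by Lemma~\ref{lem:rescale} for $\A$. From now on, types refer to $\A$. We cut the input into \emph{blocks} $x_1,x_2,\ldots$ of length $N$. A finite input may end with a shorter \emph{remainder}. \emph{Position} $i$ is the boundary after $i$ blocks, and $\tau(i,j)=\tau(x_{i+1}\cdots x_j)$.

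Suppose that every position is given a \emph{level}. Two positions are in the same \emph{chain} if they have the same level and no position between them has a higher level. The factor between two consecutive positions of a chain is a \emph{link}. We use the following theorem on forward Ramseyan splits, with the blocks as letters.

\begin{thm}[Colcombet \cite{Col07,Col21}]\label{thm:split}
For every morphism $\tau$ into a finite monoid, there are a number $h$ and a deterministic finite automaton with the following property. The automaton gives each position of the input a level in $\{1,\ldots,h\}$, as a function of the state reached there, so that
\begin{equation}\label{eq:ramsey}
\tau(i,j)\,\tau(i',j')=\tau(i,j)
\end{equation}
whenever $i<j$ and $i'<j'$ all belong to one chain.
\end{thm}

Such an automaton can be computed, for example by exhaustive search, since \eqref{eq:ramsey} is a regular condition on the labelled input. We raise the level of position $0$ to $h+1$, which preserves \eqref{eq:ramsey}. Any two links are nested or disjoint, and each block lies in at most $h$ links.

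Let $K=\lceil h/\eta\rceil$. Number the links of each chain $1,2,\ldots$. For an \emph{offset} $o\in\{0,\ldots,K-1\}$, a link is \emph{marked} if its number is $o$ modulo $K$. A block is marked if it lies in a marked link. Each link is marked for exactly one offset. Consequently,
\begin{equation}\label{eq:few}
\text{each block is marked for at most $\eta K$ of the $K$ offsets.}
\end{equation}

Everything so far depends only on $\A$ and $\eta$. Now let $\D$ be any deterministic automaton with $\bar E(\A,\D)\le1$.

\subsubsection*{Preparing $\D$}
We may assume that all states of $\D$ are reachable, and that its state records the type of the prefix read. We may also assume that a transition has weight $0$ if the prefix it completes has no extension in $\dom(\A)$.

Then every cycle of $\D$ has mean weight in $[-2,2]$. Indeed, let $v$ label a cycle reached by $u$. If $u$ has no extension in the domain, the cycle has weight $0$. Otherwise, use the error bound on the words $uv^kz\in\dom(\A)$, for a fixed $z$ and $k\to\infty$, or on $uv^\omega$ in the discounted case. It follows that a path of length $m$ in $\D$ has absolute weight at most $2m+C_\D$, for some constant $C_\D$.

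For a type $e$, let
\[
Z_e=\{z\in\Sigma^*\mid e\,\tau(z)=e\}.
\]
This set contains the empty word and is closed under concatenation. So reachability by words of $Z_e$ is a preorder on the states of $\D$. For each state $p$, fix a state $\home(p,e)$ in a bottom class of this preorder that is reachable from $p$. After reading a word of $Z_e$ from $\home(p,e)$, one can always return to it by a word of $Z_e$.

For each $e$, and each pair of states connected by a word of $Z_e$, fix one such word. We call these finitely many words \emph{paddings}. Choose an integer $S\ge1$ so large that three conditions hold: $S\ge C_\D$, all weights of $\D$ are at most $S$ in absolute value, and every padding has length at most $\eta S$ and absolute weight at most $\eta S$ from any state of $\D$.

Finally, fix for each block $x$ an $S$-copy $\tilde x$ with error at most $\eta SN$. From any state, the absolute weight of $\D$ on $\tilde x$ is at most $4SN$.

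\subsubsection*{The modified input}
For a word $w$ and an offset $o$, we build a word $w_o$ from left to right, running $\D$ on it as we go. Each block $x$ is replaced by $\tilde x$, and the remainder is kept. At the end of each marked link, we insert a padding as follows.
\begin{itemize}
\item Suppose that the link is the first marked link of its chain. Let $e$ be its type and $p$ the current state of $\D$. We insert the padding from $Z_e$ that leads to $\home(p,e)$. This state becomes the \emph{home} of the chain.
\item At every later marked link of the chain, we insert the padding from the same set $Z_e$ that leads back to the home.
\end{itemize}
At most one link ends at each position. The \emph{image} of the block $x_i$ is $\tilde x_i$, followed by the padding at position $i$ if there is one. Its length is between $(1-2\eta)SN$ and $(1+2\eta)SN$.

\subsubsection*{The new automaton}
The deterministic automaton $\D^o$ reads $w$ and keeps track of the state of $\D$ on $w_o$. On completing a block $x$, it outputs the weight of $\D$ on $\tilde x$ from the current state, divided by $S$. Its other transitions have weight $0$. Using the product of these $K$ automata, we define
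\[
\widehat\D=\frac1K\sum_{o=0}^{K-1}\D^o .
\]
Its weights lie in $[-4N,4N]$.

\subsection{Size and Correctness}\label{sec:correct}

We first check that the paddings exist and do not change types.

\begin{lem}\label{lem:types}
The word $w_o$ is well defined. The images of the blocks of a link form a word with the same type as the link, both with and without the padding at its end.
\end{lem}

\begin{proof}
We use induction on the last position of the link $v$. Every padding strictly inside $v$ ends a marked link of lower level, which lies inside $v$. Cut $v$ into the maximal such links and single blocks. By induction, and since $\tau(\tilde x)=\tau(x)$, the image of $v$ without its final padding has type $\tau(v)$.

Let $v$ be marked, and let $e$ be the type of the first marked link of its chain. If $v$ is that link, its padding exists by the definition of $\home$. Otherwise, the part of $w_o$ since the previous padding of this chain has the type of a product of links of the chain. By \eqref{eq:ramsey}, it belongs to $Z_e$, so a padding that leads back to the home exists.

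In both cases the padding $z$ is in $Z_e$. Using \eqref{eq:ramsey} twice,
\[
\tau(v)\tau(z)=\tau(v)\,e\,\tau(z)=\tau(v)\,e=\tau(v). \qedhere
\]
\end{proof}

The next lemma is the reason for the paddings.

\begin{lem}\label{lem:size}
The automaton $\widehat\D$ can be realized with at most $B$ states, where $B$ is computable from $\A$ and $\eta$. In particular, $B$ depends on neither $\D$ nor $S$.
\end{lem}

\begin{proof}
Consider two kinds of operations on the states of $\D$: reading $\tilde x$ for a block $x$, and applying $\home(\cdot,e)$ for a type $e$. The \emph{depth} of a state is the least number of operations that lead to it from the initial state. At most $(1+|\Sigma|^N+|\mathbb M|)^d$ states have depth at most $d$.

Let $p_i$ be the state of $\D$ after the images of the first $i$ blocks. Define $d_0=0$ and
\[
d_l=(2K+1)(d_{l-1}+1)+1 .
\]
We claim that if position $i$ has level greater than $l$, and positions $i+1,\ldots,j$ have level at most $l$, then the depth of $p_j$ exceeds the depth of $p_i$ by at most $d_l$.

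For $l=0$, we have $j=i$. For $l\ge1$, the positions of level $l$ among $i+1,\ldots,j$ form an initial part of one chain. They cut the interval from $i$ to $j$ into stretches. By induction, each stretch increases the depth by at most $d_{l-1}+1$, not counting a padding of this chain at its end. The home of the chain is reached after at most $K+1$ stretches and one more operation. Every later padding of the chain returns to that same state, and at most $K$ stretches follow the last of them. If the chain has no padding up to $j$, there are at most $K+1$ stretches in all. This proves the claim.

Taking $i=0$ and $l=h$, we find that all the states $p_j$ have depth at most $d_h$. The homes are among these states.

The automaton $\D^o$ stores the current unfinished block, the state of the automaton of Theorem~\ref{thm:split}, and the current state $p_j$. A chain is open if no position of higher level has occurred since it began, and there is at most one open chain per level. For each open chain, $\D^o$ also stores the type of the factor since its last position, its number of links modulo $K$, and its home if this is already fixed. These data determine their own update and the output. Each of them takes a computably bounded number of values, so the same is true of the states of $\widehat\D$.
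\end{proof}

We turn to the error. The constants implied by $O(\cdot)$ below are absolute, except that for $\Erel$ they may depend on $c$.

\begin{lem}\label{lem:error}
$\bar E(\A,\widehat\D)\le\bar E(\A,\D)+O(\eta)$.
\end{lem}

\begin{proof}
Fix $o$. Cut $w$ into its unmarked blocks, its maximal marked links, and its remainder. By Lemma~\ref{lem:types}, the corresponding factors of $w_o$ have the same types. So a run of $\A$ on either word can be turned into a run on the other, with the same states at the cuts. An unmarked block has no padding, and on it we use an optimal path between the prescribed states.

Divide all weights on $w_o$ by $S$. We then have the following, in both directions of the translation.
\begin{enumerate}
\item[(i)] On an unmarked block, the new run weighs at most $\eta N$ more than the old one. On a marked block, it weighs at most $3N$ more.
\item[(ii)] The weight of $\D$ on the image of a block is within $\eta$ of the weight of $\D^o$ on the block.
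\end{enumerate}

\emph{Finite words.} Let $w\in\dom(\A)$. Then $w_o\in\dom(\A)$. By (i) and \eqref{eq:few},
\[
\frac1K\sum_o\Bigl|\frac{\A(w_o)}S-\A(w)\Bigr|\le O(\eta)|w|+O(N).
\]
By (ii) and the bounds on the lengths of the images, the same bound holds for $|\D(w_o)/S-\D^o(w)|$ and for $\bigl||w_o|/S-|w|\bigr|$.

Let $\kappa(w)$ be the denominator of the error, namely $|w|$ or $\A(w)$, and write $\bar E=\bar E(\A,\D)\le1$. As $|w|\to\infty$, also $|w_o|\to\infty$, and hence
\begin{align*}
|\widehat\D(w)-\A(w)|
&\le\frac1K\sum_o\frac{|\D(w_o)-\A(w_o)|}S+O(\eta)|w|+O(N)\\
&\le(\bar E+o(1))\,\frac1K\sum_o\frac{\kappa(w_o)}S+O(\eta)|w|+O(N)\\
&\le(\bar E+o(1))\,\kappa(w)+O(\eta)|w|+O(N).
\end{align*}
It remains to divide by $\kappa(w)$, which is $|w|$ for $\Eavg$ and at least $c|w|$ for $\Erel$.

\smallskip
\emph{Infinite words.} Let $\mu=\lambda^{1/S}$. Apply Lemma~\ref{lem:discount} to the blocks of $w$, with the factor $\lambda$ and $\ell=N$. Apply it also to their images in $w_o$, with the factor $\mu$, with $\ell=SN$, and with $2\eta$ in place of $\eta$. The coefficients $\omega_i$ are the same in both applications.

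The averages of $\A$, $\D^o$ and $\D$ on these factors are bounded by an absolute constant. The terms $W\ell\ln\lambda$ and $W\ell\ln\mu$ tend to $0$ as $\lambda\to1$, because $\D$ and $S$ are fixed. So (i) and (ii) give, uniformly in $w$,
\begin{align*}
|\A_\mu(w_o)-\A_\lambda(w)|&\le O(\eta)+3\sum_{i:\ x_{i+1}\text{ marked}}\omega_i+o(1),\\
|\D_\mu(w_o)-\D^o_\lambda(w)|&\le O(\eta)+o(1).
\end{align*}
By \eqref{eq:few}, the sum in the first line is at most $\eta$ on average over $o$. Also, $|\D_\mu(w_o)-\A_\mu(w_o)|\le\Edisc(\A,\D)+o(1)$. Averaging over $o$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:list}
Given $\A$ and a rational $\varepsilon>0$, one can compute a finite list of deterministic automata, one of which has asymptotic error at most $E(\A)+\varepsilon$.
\end{lem}

\begin{proof}
List all deterministic automata with at most $B$ states whose weights are multiples of $\eta$ in $[-4N-1,4N+1]$. The automaton with zero weights has error at most $1$. So there is a $\D$ with $\bar E(\A,\D)\le\min(1,E(\A)+\eta)$. Round the weights of $\widehat\D$ to multiples of $\eta$, which changes its error by $O(\eta)$. By Lemmas~\ref{lem:size} and~\ref{lem:error}, the result is on the list and has asymptotic error at most $E(\A)+O(\eta)$. Choose $\eta$ accordingly.
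\end{proof}

\subsection{Dependency on the Discount Factor}\label{sec:threshold}

The measure $\Edisc$ asks for one deterministic automaton that serves all $\lambda$ near $1$. Nothing is gained by letting the automaton vary with $\lambda$, as long as its size stays bounded. For a complete $\A$, let $n(\lambda,\varepsilon)$ be the least number of states of a deterministic $\D$ with $\sup_w|\D_\lambda(w)-\A_\lambda(w)|\le\varepsilon$.

\begin{prop}\label{prop:threshold}
If $\varepsilon>\Edisc(\A)$, then $n(\lambda,\varepsilon)$ is bounded over all $\lambda>1$. If $0<\varepsilon<\Edisc(\A)$, then $n(\lambda,\varepsilon)\to\infty$ as $\lambda\to1$.
\end{prop}

\begin{proof}
In the first case, one automaton works for all $\lambda$ below some $\lambda_0>1$. For $\lambda\ge\lambda_0$, it suffices to unfold $\A$ to a depth that depends only on $\lambda_0$ and $\varepsilon$, as in \cite{BH14}.

For the second case, suppose that automata of bounded size achieve the error $\varepsilon\le1$ along a sequence $\lambda\to1$. We may assume that they have the same states and transitions, that all states are reachable, and that only the weights vary. All their values lie in $[-2,2]$. We show that they can be replaced by automata with bounded weights. The constants below depend only on the number of states.

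Write the value of a word as $\sum_t\lambda^{-t}a_t$, where $a_t$ is the weight of the $t$th transition multiplied by $1-1/\lambda$. For a function $\phi$ on the states, a \emph{shift by $\phi$} adds $\phi(p')/\lambda-\phi(p)$ to the coefficient $a$ of each transition from $p$ to $p'$. It also adds the constant $\phi(p_0)$ to the value, where $p_0$ is the initial state. By telescoping, a shift changes no value.

First fix a letter $\sigma$, and shift by the value of $\sigma^\omega$ from each state. The constant is then $O(1)$. The coefficient of a transition on a letter $\rho$, from a state reached by a shortest word $u$, becomes
\[
\lambda^{|u|}\bigl(\D_\lambda(u\rho\sigma^\omega)-\D_\lambda(u\sigma^\omega)\bigr)=O(1).
\]
The values of the words $uv^\omega$ are bounded. So the coefficients along any closed walk $v$ of bounded length sum to $O(\lambda-1)$.

In each strongly connected component, choose a root, and let $\phi(p)$ be the sum of the coefficients along a fixed path from the root to $p$. A transition from $p$ to $p'$ within a component has coefficient $\phi(p')-\phi(p)+O(\lambda-1)$. After a shift by $-\phi$, it has coefficient $O(\lambda-1)$. The constant, and the coefficients of the transitions between components, remain $O(1)$.

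A coefficient $a$ at time $t$ contributes the same as an extra weight $a$ at all times from $t$ on, and the constant can be spread in the same way. A run takes each transition between components at most once. By recording which of them were taken, we obtain equivalent automata on one fixed transition structure, with bounded weights.

Pass to a subsequence along which these weights converge, and approximate their limits by rationals. For every $\eta>0$, this gives one automaton whose error is eventually at most $\varepsilon+\eta$ along the subsequence. By the last statement of Lemma~\ref{lem:eval}, $\Edisc(\A)\le\varepsilon+\eta$. As $\eta$ is arbitrary, this contradicts $\varepsilon<\Edisc(\A)$.
\end{proof}

\section{Undecidability of Approximate Determinizability}

Theorem~\ref{thm:main} locates the optimal error in an arbitrarily short interval. We now show that one cannot decide whether a prescribed error is achievable.

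We reduce from the following problem. Given a complete automaton $\B$ over an alphabet $\Gamma$, with weights in $\{-1,0,1\}$, is $\B(u)\le0$ for all $u\in\Gamma^*$? If so, we call $\B$ \emph{universal}. This problem is undecidable, and indeed $\Pi^0_1$-hard \cite{ABK22}.

\subsection{Arbitrarily Small Error}

\begin{thm}\label{thm:undec}
Each of the following is undecidable for complete automata $\A$ with weights in $\{1,2,3\}$.
\begin{enumerate}
\item $\Eavg(\A)=0$.
\item $\Erel(\A)=0$, that is, $\A$ can be determinized within every ratio $t>1$.
\item $\Edisc(\A)=0$, that is, $n(\lambda,\varepsilon)$ is bounded in $\lambda$ for every $\varepsilon>0$.
\item For every $\varepsilon>0$, some deterministic $\D$ satisfies $|\D_{\lim}(w)-\A_{\lim}(w)|\le\varepsilon$ on all infinite words.
\end{enumerate}
The first three problems are $\Pi^0_1$-complete.
\end{thm}

The automaton $\B$ may itself be impossible to approximate, whether or not it is universal. We remove this obstacle by capping its values with a function that is unbounded but sublinear.

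\begin{proof}
Membership in $\Pi^0_1$ follows from Theorem~\ref{thm:main}. Given $\B$, we construct an automaton $\A$ for which each of the four statements holds exactly when $\B$ is universal.

\smallskip
\emph{The automaton.} The alphabet is $\Gamma\cup\{a,c,\#,\$\}$. The letters $\#$ and $\$$ are delimiters, and they cut a word into \emph{segments}. For a segment $b$, let $\bar b$ be its projection on $\Gamma$. The functions
\[
\psi(b)=\B(\bar b)+|\bar b|\qquad\text{and}\qquad\chi(b)=|\bar b|
\]
are computed by complete automata with weights in $\{0,1,2\}$.

A third function $g$ is computed by an automaton with three states, of which \emph{wait} and \emph{count} are initial.
\begin{itemize}
\item In \emph{wait}, a letter other than $c$ loops with weight $0$. The letter $c$ has weight $1$ and leads to \emph{wait} or to \emph{count}.
\item In \emph{count}, a letter other than $c$ loops with weight $1$. The letter $c$ has weight $0$ and leads to \emph{done}.
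\item In \emph{done}, every letter loops with weight $0$.
\end{itemize}
For every integer $L\ge1$,
\begin{equation}\label{eq:cap}
g(b)\le L+|b|/L .
\end{equation}
Indeed, if $b$ has fewer than $L$ occurrences of $c$, a run may stay in \emph{wait}. Otherwise, it may count the shortest of the first $L$ factors delimited by $c$. On the other hand, $g((a^kc)^ku)=k$ for all $u\in\Gamma^*$.

The automaton $\A$ is the union of two components. The first is the union of the automata for $\psi$ and $g$, and the second is the union of those for $\chi$ and $g$. On a delimiter, each state moves to every initial state of its component. These moves have weight $0$, except that $\$$ has weight $1$ in the second component. Finally, we add $1$ to all weights. Put $\phi_1=\min(\psi,g)$ and $\phi_2=\min(\chi,g)$. Then
\[
\A(w)=|w|+\min\Bigl(\sum_b\phi_1(b),\ \ |w|_{\$}+\sum_b\phi_2(b)\Bigr),
\]
where $b$ ranges over the segments of $w$, and $|w|_{\$}$ is the number of occurrences of $\$$.

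\smallskip
\emph{Suppose that $\B$ is universal.} Then $\phi_1\le\phi_2$, so $\A(w)=|w|+\sum_b\phi_1(b)$. Fix $L$, and call a segment \emph{short} if it has fewer than $L^2$ letters and \emph{long} otherwise. Let $\D$ output $1$ on every letter, and in addition $\phi_1(b)$ on the delimiter that ends a short segment $b$. By \eqref{eq:cap}, we have $\phi_1(b)\le2L$ on a short segment and $\phi_1(b)\le2|b|/L$ on a long one. Therefore
\[
0\le\A(w)-\D(w)\le2|w|/L+2L .
\]
Since $L$ is arbitrary, Lemma~\ref{lem:eval} gives statements 1 and 2.

For statement 3, fix $L$ and let $\lambda\to1$. Within a short segment, the discount coefficients vary by a ratio that tends to $1$. On a long or infinite segment, use the argument for \eqref{eq:cap}, choosing the factor of least discounted length. It gives a run whose cost above the base weight $1$ is at most $3/L$ times the discounted length of the segment, once $\lambda$ is close to $1$. As this extra cost is never negative, $\Edisc(\A,\D)\le3/L$.

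For statement 4, the inequality $\D\le\A$ on finite prefixes gives $\D_{\lim}\le\A_{\lim}$. If $w$ has finitely many delimiters, both values are $1$. Otherwise, take the run in the first component that is optimal on every segment. On a prefix of length $n$ that ends with a delimiter, its weight exceeds that of $\D$ by at most $2n/L$. These prefixes suffice to realize the lower limit of $\D$: extending a prefix to the next delimiter adds at most $2L$ to the weight of $\D$ above the base weights, and does not decrease the length. Hence $\A_{\lim}\le\D_{\lim}+2/L$.

\smallskip
\emph{Suppose that $\B(u)=d\ge1$ for some $u$.} Let $k=2|u|+1$, and let $x=(a^kc)^ku\#$ and $y=\$$. The cap is inactive on the segment of $x$, so
\[
\A(x^iy^j)=(|x|+|u|)\,i+j+\min(di,j).
\]
Let $\D$ be any deterministic automaton. Choose $P$ such that $x^P$ and $y^P$ act idempotently on its states. For positive multiples $i,j$ of $P$, the value $\D(x^iy^j)$ is an affine function of $(i,j)$.

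For a multiple $n$ of $P$, consider the pairs $(3n,dn)$ and $(n,3dn)$ and their midpoint $(2n,2dn)$. On these pairs, $\min(di,j)$ equals $dn$, $dn$ and $2dn$, respectively. So $\D$ errs by at least $dn/2$ on one of the three words. Their lengths are at most $3n(|x|+d)$. Thus
\[
\Eavg(\A)\ge\frac{d}{6(|x|+d)}>0 .
\]
Since $\A(w)\le3|w|$, also $\Erel(\A)>0$.

The same computation refutes statement 4, using the words $(x^iy^j)^\omega$. On such a word, $\A_{\lim}$ is $\A(x^iy^j)/|x^iy^j|$. The states of $\D$ at the boundaries between the powers do not depend on $i$ and $j$, so $|x^iy^j|\cdot\D_{\lim}$ is again affine in $(i,j)$.

Finally, consider the words $x^iy^\omega$, and put $\theta=\lambda^{-i|x|}$. For positive multiples $i$ of $P$, the value $\D_\lambda(x^iy^\omega)$ is affine in $\theta$. As $\lambda\to1$, these values of $\theta$ become dense in $[0,1]$. Up to a uniform $o(1)$, the value $\A_\lambda(x^iy^\omega)$ is a fixed affine function of $\theta$ plus
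\[
\min\bigl(d(1-\theta)/|x|,\ \theta\bigr).
\]
This last function is at a positive uniform distance from the affine functions on $[0,1]$. Hence $\Edisc(\A)>0$.
\end{proof}

\subsection{A Fixed Ratio}

When the ratio is fixed, a simpler reduction is available. It uses automata with nonaccepting states.

\begin{thm}\label{thm:fixed}
For every rational $t>1$, it is undecidable whether a sum automaton with positive weights can be determinized within ratio $t$.
\end{thm}

\begin{proof}
For $w\in(\Gamma\cup\{\#\})^*$, let $\B^*(w)$ be the sum of the values of $\B$ on the factors of $w$ delimited by $\#$. Take two new letters $\alpha$ and $\beta$. There is an automaton $\A$, with weights in $\{1,t,2t-1\}$, whose domain consists of the words $w\alpha$ and $w\beta$, and which satisfies
\[
\A(w\alpha)=|w|+1,\qquad\A(w\beta)=t(|w|+1)+(t-1)\B^*(w).
\]
If $\B$ is universal, then $|v|\le\A(v)\le t|v|$ on the domain. So $\D(v)=t|v|$ is within ratio $t$.

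Suppose that $\B(u)\ge1$, and that some $\D$ is within ratio $t$. For $w=(u\#)^n$,
\[
\D(w\beta)-\D(w\alpha)\ge\A(w\beta)-t\A(w\alpha)\ge(t-1)n .
\]
The left side is a difference of two transition weights of $\D$, so it is bounded. This is a contradiction for large $n$.
\end{proof}

By Theorem~\ref{thm:main}, the undecidability comes only from instances in which $t$ equals the optimal ratio. On every other instance, computing the optimal ratio precisely enough settles the question.

\section{Conclusion}

Boker and Henzinger showed that approximate determinization fails in the worst case without discounting, and that its cost grows as discounting weakens. We have shown that, for a given automaton, the extent of this failure can be computed, and that a nearly best deterministic automaton can be constructed. Whether the optimal error is exactly zero cannot be decided.

Our bounds are far too large for practice, and the complexity of computing the optimal error is open. Two extensions also remain open. For the ratio with zero weights, the length of a word no longer bounds its value from below, as our error estimates require. For limit-average automata, a rare but long marked link can change a lower limit, so the averaging argument does not apply.

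\end{document}
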